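\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\setm}{\setminus}
\newcommand{\Wp}{W^{1,p}}
\newcommand{\Wploc}{W^{1,p}_{\rm loc}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of the upper bound\\ for minima of quasisuperminimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
Let $u$ be the minimum of a $Q_1$- and a $Q_2$-quasisuperminimizer.
We give a short proof of the upper bound, due to Bj\"orn, Bj\"orn and Korte,
for the quasisuperminimizing constant of $u$.
It consists in averaging one inequality with its mirror image.
The same inequality gives an explicit bound for the minimum of any finite
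number of quasisuperminimizers.}

\section{Introduction}

Fix $1<p<\infty$ and a nonempty open set $\Om\subset\R^n$.
Given $Q\ge1$, we call $u\in\Wploc(\Om)$ a \emph{$Q$-quasisuperminimizer}
in $\Om$ if
\begin{equation}\label{eq-def}
  \int_{\phi>0}|\nabla u|^p\,dx\le Q\int_{\phi>0}|\nabla(u+\phi)|^p\,dx
  \quad\text{whenever } 0\le\phi\in\Wp_0(\Om).
\end{equation}

This is a one-sided form of the notion of quasiminimizer, which goes back to
Giaquinta and Giusti~\cite{GG1},~\cite{GG2}.
The associated potential theory was developed by Kinnunen--Martio~\cite{KM}.
Among other things, they proved that the minimum of a $Q_1$- and a
$Q_2$-quasisuperminimizer satisfies \eqref{eq-def} with
$Q=\min\{Q_1Q_2,Q_1+Q_2\}$, see \cite[Lemmas~3.6 and~3.7]{KM}.
Their constant was later lowered as follows.

\begin{thm}\label{thm-two}
\textup{(Bj\"orn--Bj\"orn--Korte~\cite[Theorem~1.2]{BBK})}
If $u_i$ is a $Q_i$-quasisuperminimizer in $\Om$, $i=1,2$, then
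$u=\min\{u_1,u_2\}$ is a $\bQ$-quasisuperminimizer in $\Om$, with
$\bQ=1$ when $Q_1=Q_2=1$, and otherwise
\begin{equation}\label{eq-two}
  \bQ=\frac{Q_1Q_2(Q_1+Q_2-2)}{Q_1Q_2-1}.
\end{equation}
For $Q_1=Q_2=Q$ this is $2Q^2/(Q+1)$.
\end{thm}

Examples in \cite{BBK} and in Bj\"orn--Bj\"orn--Mirumbe~\cite{BBM} show that
the constant does blow up, i.e.\ that $\bQ$ cannot be replaced by
$\max\{Q_1,Q_2\}$ when $Q_1,Q_2>1$.
We do not address whether $\bQ$ is optimal.

Our purpose is to give a simpler proof of Theorem~\ref{thm-two}.
The proof in \cite{BBK} adds four weighted inequalities, splits their domains
of integration along three overlapping sets, and checks that the terms
involving the larger of $u_1$ and $u_2$ cancel.
We use the same test functions as \cite{BBK}, but view them as two consecutive
steps from $u$ to $u+\phi$.
Comparing twice in succession is the familiar way of arriving at the product
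$Q_1Q_2$, cf.\ \cite{KM} and the pasting lemma of
Bj\"orn--Martio~\cite[Theorem~4.1]{BM}.
The additional observation is that the factor $Q_1$ is not needed where
$u=u_2$, and by symmetry $Q_2$ is not needed where $u=u_1$.
Since these two sets cover $\Om$, averaging gives \eqref{eq-two}, and there is
nothing to cancel.

For three functions, a bound was obtained in \cite[Section~4]{BBK} by solving
a linear system with twelve unknowns.
Our argument recovers that bound and extends it to any number of functions.

\begin{thm}\label{thm-many}
Let $u_i$ be a $Q_i$-quasisuperminimizer in $\Om$, where $Q_i>1$, and put
$q_i=Q_i/(Q_i-1)$, $i=1,\dots,N$.
Then $\min\{u_1,\dots,u_N\}$ is a $\bQ$-quasisuperminimizer in $\Om$ with
\[
  \bQ=1+\int_1^\infty\biggl(1-\prod_{i=1}^N(1-t^{-q_i})\biggr)\,dt.
\]
If all the $Q_i$ equal $Q$, then
\begin{equation}\label{eq-equal}
  \bQ=\prod_{k=1}^N\frac{kQ}{(k-1)Q+1}.
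\end{equation}
\end{thm}

Functions with $Q_i=1$ may be included in the minimum without changing the
constant, by Theorem~\ref{thm-two}.

\section{The upper bound for two functions}

We need only basic facts about Sobolev functions, see
\cite[Chapter~1]{HKM}: the space $\Wploc(\Om)$ is a lattice, its compactly
supported members belong to $\Wp_0(\Om)$, and $\nabla f=\nabla g$ a.e.\ on
the set where $f=g$.
As usual, it is enough to verify \eqref{eq-def} for $\phi$ with compact
support in $\Om$, see \cite[Proposition~3.2]{AB} or
Remark~\ref{rmk-compact} below.
For such a $\phi\ge0$, and with $u_1$, $u_2$ and $u$ as in
Theorem~\ref{thm-two}, write
\[
  v=u+\phi,\quad A=\{x\in\Om:\phi(x)>0\}
  \quad\text{and}\quad A_i=\{x\in A:u(x)=u_i(x)\}.
\]

\begin{lem}\label{lem-key}
With this notation,
\begin{equation}\label{eq-key}
  \int_A|\nabla u|^p\,dx+(Q_1-1)\int_{A_2}|\nabla u|^p\,dx
  \le Q_1Q_2\int_A|\nabla v|^p\,dx.
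\end{equation}
\end{lem}

\begin{proof}
Let $w=\min\{u_2,v\}$.
Then $u\le w\le v$, with equalities outside $A$, so $w-u$ and $v-w$ are
admissible test functions.

The set where $w>u$ is $A\setm A_2$, and there $u=u_1$.
Testing $u_1$ with $w-u$, and using that $u=w$ in $A_2$, we get
\[
  \int_{A\setm A_2}|\nabla u|^p\,dx+Q_1\int_{A_2}|\nabla u|^p\,dx
  \le Q_1\int_A|\nabla w|^p\,dx.
\]
Where $v>w$ we have $w=u_2$.
Testing $u_2$ with $v-w$, and using that $w=v$ in the rest of $A$, we get
\[
  \int_A|\nabla w|^p\,dx\le Q_2\int_A|\nabla v|^p\,dx.
\]
Together, these two estimates give \eqref{eq-key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
If $Q_1=Q_2=1$, then \eqref{eq-key} is already the required inequality.
Otherwise, multiply \eqref{eq-key} by $Q_2-1$ and add the same inequality with
the indices $1$ and $2$ interchanged.
Since $A_1\cup A_2=A$, this yields
\[
  \bigl(Q_1+Q_2-2+(Q_1-1)(Q_2-1)\bigr)\int_A|\nabla u|^p\,dx
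  \le Q_1Q_2(Q_1+Q_2-2)\int_A|\nabla v|^p\,dx.
\]
The coefficient on the left is $Q_1Q_2-1$, and the theorem follows.
\end{proof}

\begin{remark}\label{rmk-compact}
For completeness, we recall the standard reduction to compact supports.
Suppose that \eqref{eq-def} holds for compactly supported test functions.
Given $0\le\phi\in\Wp_0(\Om)$, choose $\eta_k\in C_0^\infty(\Om)$ tending to
$\phi$ in $\Wp(\Om)$ and a.e.
Let $\phi_k=\min\{\phi,\max\{\eta_k,0\}\}$ and
$G_k=\{\phi_k>0\}\subset A=\{\phi>0\}$.
At each point of $G_k$, $\phi_k$ equals $\phi$ or $\eta_k$, so testing with
$\phi_k$ gives
\[
  \|\nabla u\|_{L^p(G_k)}\le Q^{1/p}\bigl(\|\nabla(u+\phi)\|_{L^p(A)}
     +\|\nabla(\eta_k-\phi)\|_{L^p(\Om)}\bigr).
\]
Almost every point of $A$ lies in $G_k$ for all large $k$, and thus Fatou's
lemma gives \eqref{eq-def} for $\phi$.
\end{remark}

\begin{remark}
The facts listed at the beginning of this section also hold for Newtonian
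functions on a complete metric space with a doubling measure $\mu$ supporting
a $p$-Poincar\'e inequality, see \cite{AB} and~\cite{BB}.
Hence our proofs of Theorems~\ref{thm-two} and~\ref{thm-many} apply in that
setting too, on reading $|\nabla f|$ as the minimal $p$-weak upper gradient of
$f$ and $dx$ as $d\mu$.
\end{remark}

\section{The upper bound for finitely many functions}

Here we apply Lemma~\ref{lem-key} to each function, paired with the minimum of
all the others.

\begin{proof}[Proof of Theorem~\ref{thm-many}]
For $S\subset\{1,\dots,N\}$ and $t\ge1$, let
\[
  F_S(t)=\prod_{i\in S}(1-t^{-q_i})
  \quad\text{and}\quad
  C_S=1+\int_1^\infty(1-F_S(t))\,dt,
\]
so that $C_\varnothing=1$.
As $0\le1-F_S(t)\le\sum_{i\in S}t^{-q_i}$ and $q_i>1$, the integral is finite
and $t(1-F_S(t))\to0$ as $t\to\infty$.
If $S\ne\varnothing$, then $F_S(1)=0$ and
$tF_S'=\sum_{i\in S}q_i(F_{S\setm\{i\}}-F_S)$.
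Integration by parts thus gives
\[
  C_S=\int_1^\infty tF_S'(t)\,dt=\sum_{i\in S}q_i(C_S-C_{S\setm\{i\}}),
\]
that is,
\begin{equation}\label{eq-rec}
  \biggl(\sum_{i\in S}q_i-1\biggr)C_S=\sum_{i\in S}q_iC_{S\setm\{i\}}.
\end{equation}
In particular, $C_{\{i\}}=Q_i$.
If all the $Q_i$ equal $Q$, then \eqref{eq-rec} says that passing from $k-1$
to $k$ indices multiplies the constant by $kQ/((k-1)Q+1)$, which
proves~\eqref{eq-equal}.

It remains to show that $u=\min_{i\in S}u_i$ is a $C_S$-quasisuperminimizer.
We use induction on $|S|$, the case $|S|=1$ being the hypothesis.
Let $|S|\ge2$, and let $\phi$, $v$ and $A$ be as in Section~2.
For $i\in S$, the function $m_i=\min_{j\in S\setm\{i\}}u_j$ is a
$C_{S\setm\{i\}}$-quasisuperminimizer by induction.
Put $B_i=\{x\in A:u(x)=m_i(x)\}$.
Lemma~\ref{lem-key} for the pair $u_i$, $m_i$ reads, after division by
$Q_i-1$,
\[
  (q_i-1)\int_A|\nabla u|^p\,dx+\int_{B_i}|\nabla u|^p\,dx
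  \le q_iC_{S\setm\{i\}}\int_A|\nabla v|^p\,dx.
\]
A point of $A$ at which $u=u_j$, $j\in S$, belongs to $B_i$ for all $i\ne j$.
So the sets $B_i$ cover $A$ at least $|S|-1$ times, and summing over $i\in S$
gives
\[
  \biggl(\sum_{i\in S}q_i-1\biggr)\int_A|\nabla u|^p\,dx
  \le\biggl(\sum_{i\in S}q_iC_{S\setm\{i\}}\biggr)\int_A|\nabla v|^p\,dx.
\]
By \eqref{eq-rec}, this is \eqref{eq-def} with the constant $C_S$.
\end{proof}

\begin{remark}
For $N=2$, the recursion \eqref{eq-rec} gives \eqref{eq-two}.
For $N=3$, multiplying it by $(Q_1-1)(Q_2-1)(Q_3-1)$ gives the constant in
\cite[Section~4]{BBK}, which is $6Q^3/((Q+1)(2Q+1))$ when $Q_1=Q_2=Q_3=Q$.
For fixed $Q>1$, the product in \eqref{eq-equal} satisfies
\[
  \bQ=\frac{N!\,\Gamma(1/Q)}{\Gamma(N+1/Q)}\sim\Gamma(1/Q)N^{1-1/Q},
  \quad\text{as } N\to\infty.
\]
By contrast, adding the functions one at a time by means of
Theorem~\ref{thm-two} raises the constant by at least $(Q-1)^2/Q$ in each
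step, and so gives only a bound that is linear in $N$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AB} {\sc Bj\"orn, A.},
A weak Kellogg property for quasiminimizers,
{\it Comment. Math. Helv.} {\bf 81} (2006), 809--825.

\bibitem{BB} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.},
{\it Nonlinear Potential Theory on Metric Spaces},
EMS Tracts in Mathematics {\bf 17}, European Math. Soc., Z\"urich, 2011.

\bibitem{BBK} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Korte, R.},
Minima of quasisuperminimizers,
{\it Nonlinear Anal.} {\bf 155} (2017), 264--284.

\bibitem{BBM} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Mirumbe, I.},
The quasisuperminimizing constant for the minimum of two quasisuperminimizers
in $\R^n$,
{\it Ann. Acad. Sci. Fenn. Math.} {\bf 45} (2020), 215--225.

\bibitem{BM} {\sc Bj\"orn, A.} and {\sc Martio, O.},
Pasting lemmas and characterizations of boundary regularity for
quasiminimizers,
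{\it Results Math.} {\bf 55} (2009), 265--279.

\bibitem{GG1} {\sc Giaquinta, M.} and {\sc Giusti, E.},
On the regularity of the minima of variational integrals,
{\it Acta Math.} {\bf 148} (1982), 31--46.

\bibitem{GG2} {\sc Giaquinta, M.} and {\sc Giusti, E.},
Quasi-minima,
{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 1} (1984), 79--107.

\bibitem{HKM} {\sc Heinonen, J., Kilpel\"ainen, T.} and {\sc Martio, O.},
{\it Nonlinear Potential Theory of Degenerate Elliptic Equations},
2nd ed., Dover, Mineola, NY, 2006.

\bibitem{KM} {\sc Kinnunen, J.} and {\sc Martio, O.},
Potential theory of quasiminimizers,
{\it Ann. Acad. Sci. Fenn. Math.} {\bf 28} (2003), 459--490.

\end{thebibliography}

\end{document}
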